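\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[margin=25mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\title{Computing Nearly Stable Solutions of the\\ NTU Partitioned Matching Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The NTU partitioned matching game models pairwise kidney exchange between countries. Its weak core can be empty, and the known polynomial-time algorithms need either a constant number of players or at most two vertices per player. We give a polynomial-time algorithm for arbitrary graphs and players. It finds a maximum-size, individually rational matching such that every deviating coalition has a member who gains at most half of its current utility, rounded up. We also obtain constant-factor guarantees with altruistic donors, and with cycles and chains of bounded length and arbitrary scores.

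Some relaxation of the core is unavoidable. In general graphs, no factor below $6/5$ can be guaranteed. In bipartite graphs the weak core is known to be nonempty, but we prove that finding one of its members is PPAD-hard. Under the PCP-for-PPAD conjecture, whose proof was recently announced, this holds for players of constant size and rules out an approximation scheme.
\end{abstract}

\section{Introduction}

In the \emph{NTU Partitioned Matching Game}, the vertex set of a graph $G=(V,E)$ is partitioned into classes $V_1,\dots,V_m$, one for each player. The utility $u_i(M)$ of player $i$ for a matching $M$ is the number of vertices of $V_i$ that $M$ covers. A matching is in the \emph{weak core} if no coalition can make all of its members better off by matching its own vertices among themselves.

Cs\'aji, Kir\'aly and M\'esz\'aros-Karkus \cite{CKM} gave polynomial-time algorithms for this game when the players have size two or their number is constant. They also showed that deciding whether the weak core is nonempty is NP-hard in general. We ask how much stability an efficient algorithm can guarantee on \emph{every} instance.

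\subsection{Motivation: selecting a stable exchange}

In a kidney exchange program, vertices are patient--donor pairs, edges are possible two-way exchanges, and players are countries or hospitals. A program should maximize the number of transplants, give each participant at least what it can achieve alone, and give no group a strong reason to leave.

The last goal does not come with the first. In the simulations of Cs\'aji and Nguyen \cite{CN}, a weak core exchange existed in 1439 of 1440 markets. Yet in some settings, a rule modeled on current practice selected a blocked exchange in up to 35\% of the markets. Their existence theorems rest on Scarf's lemma and give no efficient way to make a better selection. We show that exact selection is intractable even where existence is guaranteed, and that approximate selection is compatible with the other two goals.

\subsection{Our results}

Our main result is the following.

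\begin{theorem}\label{thm:main}
For every instance of the NTU partitioned matching game, one can find in polynomial time a matching $M$ such that
\begin{enumerate}[a)]
\item $M$ has maximum size,
\item $M$ is individually rational,
\item for every coalition $S$ and every matching $M'$ on the vertices of $S$, some $i\in S$ has
\[u_i(M')\le \left\lceil \tfrac32\,u_i(M)\right\rceil .\]
\end{enumerate}
\end{theorem}

We complement it in three ways.
\begin{itemize}
\item With altruistic donors we obtain the bound $\frac32u_i(M)+1$ (Theorem~\ref{thm:altruist}). With cycles and chains on at most $L$ vertices and arbitrary scores, we obtain the factor $8L^2$ up to the score of one exchange (Theorem~\ref{thm:general}). These are among the extensions proposed in \cite{CKM}.
\item The constant $3/2$ cannot be replaced by one below $6/5$, whatever the running time (Theorem~\ref{thm:lower}). We do not determine the optimal constant.
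\item Finding a weak core matching in a bipartite graph is PPAD-hard (Theorem~\ref{thm:ppad}). Hence the use of Scarf's lemma in \cite{CN} cannot be replaced by a polynomial-time algorithm unless all of PPAD is solvable in polynomial time. Under the PCP-for-PPAD conjecture, hardness holds for players of constant size and for some approximation factor above~1.
\end{itemize}

\paragraph{Structure of the paper}
We first review related work and fix the notation. Section~\ref{sec:alg} proves Theorem~\ref{thm:main}, by turning the graph into an exchange market and running an ascending auction in it. Section~\ref{sec:ext} treats the more general models, and Section~\ref{sec:hard} contains the negative results.

\subsection{Related work}

\paragraph{Non-transferable utility.}
Besides \cite{CKM}, the closest work is that of Cs\'aji and Nguyen \cite{CN}, who bound the number of extra donors needed to restore the core. They prove that the weak core is nonempty in bipartite graphs, extending a theorem of Echenique, Goel and Lee \cite{EGL}. Scaling their fractional solution by $2/3$ and rounding it gives the \emph{existence} of a matching with a bound $\frac32u_i(M)+O(1)$. Theorem~\ref{thm:main} attains this factor in polynomial time, together with exact individual rationality.

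The only general efficient guarantee known to us is the elementary factor 2. The vertices of a maximal matching $M$ meet every edge, so $\sum_{i\in S}u_i(M')=2|M'|\le2\sum_{i\in S}u_i(M)$. This argument gives nothing once altruistic donors or scores are present. Individual rationality alone was studied by Ashlagi and Roth \cite{AR}.

\paragraph{Transferable utility.}
The transferable utility version of the game is due to Kern et al.~\cite{KBPP}. For matching games with side payments, Vazirani \cite{Vaz} showed that a $2/3$ fraction of every coalition's value can be guaranteed, and that this is optimal.

\paragraph{Markets.}
The Gallai--Edmonds decomposition was brought to kidney exchange by Roth, S\"onmez and \"Unver \cite{RSU}. Our auction is in the tradition of \cite{DGS,GK}. Those auctions rely on substitutability of demand, which fails in our market, and the Budget Lemma takes its place. The charging argument in Theorem~\ref{thm:general} follows the one used for preemptive matching in \cite{FKMSZ}.

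PPAD-hardness is known for market equilibria with piecewise-linear or non-monotone utilities \cite{CDDT,CPY}, and for cores in data exchange \cite{SKSC} and public goods \cite{PV}. Our instances have only unweighted edges. To pass from the core to prices we adapt Anderson's core convergence argument \cite{And}. As in \cite{DFHM26}, we need the PCP-for-PPAD conjecture for the constant-factor result.

\subsection{Preliminaries}

We write $[k]=\{1,\dots,k\}$, $x^+=\max\{x,0\}$ and $p(X)=\sum_{h\in X}p(h)$. A \emph{coalition} is a nonempty set $S\subseteq[m]$, and $V_S=\bigcup_{i\in S}V_i$. The \emph{size} of player $i$ is $|V_i|$. A matching $M$ is \emph{individually rational} if $u_i(M)\ge u_i(M')$ for every $i$ and every matching $M'$ of $G[V_i]$. It is in the \emph{$\alpha$-core} if there are no coalition $S$ and matching $M'$ of $G[V_S]$ with $u_i(M')>\alpha u_i(M)$ for all $i\in S$. The $1$-core is the weak core.

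We use two standard facts, both with polynomial-time algorithms \cite{LP}. First, the vertex sets that can be covered by a matching are the independent sets of a matroid. Its bases are the vertex sets of the maximum matchings.

The second is the Gallai--Edmonds theorem. Let $D$ be the set of vertices missed by some maximum matching, and let $A$ be the set of their neighbors outside $D$. By a \emph{component} we mean a connected component of $G[D]$. For every component $K$ and every $v\in K$, the graph $G[K-v]$ has a perfect matching. In particular, $|K|$ is odd. By definition, every edge leaving $K$ ends in $A$, and every maximum matching covers $V\setminus D$.

\section{A polynomial-time algorithm for pairwise exchange}\label{sec:alg}

\subsection{An ascending auction}

A \emph{market} consists of a finite set $H$ of \emph{houses}, a partition of $H$ into possibly empty endowments $H_1,\dots,H_m$, and a matroid on $H$ for each player $i$, with rank function $r_i$. An \emph{allocation} is a list of pairwise disjoint sets $X_1,\dots,X_m\subseteq H$ with $X_i$ independent for $i$. We are also given integers $0\le\nu_i\le r_i(H_i)$. Define
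\[
w_i(x)=\begin{cases}\nu_i&\text{if }x<\nu_i,\\ x+\max\{\nu_i,\lfloor x/2\rfloor+1\}&\text{if }x\ge\nu_i.\end{cases}
\]
Note that $w_i(x)>x$.

\begin{lemma}\label{lem:auction}
In polynomial time, one can find an allocation and positive prices $p$ such that for every player $i$ we have $|X_i|\ge\nu_i$, and every set $Y$ that is independent for $i$ and has $|Y|\ge w_i(|X_i|)$ satisfies $p(Y)>p(H_i)$.
\end{lemma}

\paragraph{The auction.}
Start with $p\equiv1$ and $X_i=\emptyset$ for all $i$. A \emph{witness} for player $i$ is an independent set $Y$ with $|Y|=w_i(|X_i|)$ and $p(Y)\le p(H_i)$. The greedy algorithm finds a witness if there is one. While some player $i$ has a witness, perform the following step.
\begin{enumerate}
\item Choose a cheapest house $h\notin X_i$ for which $X_i+h$ is independent for $i$. One exists because the witness is larger than $X_i$.
\item Player $i$ \emph{buys} $h$ and \emph{pays} $p(h)$. The house is removed from its current holder, if any, and added to $X_i$.
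\item Increase $p(h)$ by 1.
\end{enumerate}

A player never gives up a house voluntarily. It may therefore keep an expensive house while losing and buying back cheap ones. The key lemma says that it still stays within its budget.

\begin{lemma}[Budget Lemma]\label{lem:budget}
Suppose that player $i$ buys a house, and let $I$ be the value of $p(H_i)$ just before this step. Then the amounts that $i$ paid for the houses it holds just after the step sum to at most $I$.
\end{lemma}

\begin{proof}
We omit the index $i$. Let the houses be $h_1,\dots,h_d$, and for each of them consider its most recent purchase. Number them so that the amounts paid satisfy $q_1\ge\dots\ge q_d$, and put $q_{d+1}=0$.

Let $t_k$ be the last of the steps in which $h_1,\dots,h_k$ were bought, so $t_1\le\dots\le t_d$. Let $e_k$ be the number of houses that the player holds just after step $t_k$. Then $e_d=d$. Let $Y_k$ be the witness used in step $t_k$. It has size $W(e_k)$, where
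\[
W(e)=w(e-1)=\begin{cases}\nu&\text{if }e\le\nu,\\ e-1+\max\{\nu,\lceil e/2\rceil\}&\text{if }e>\nu.\end{cases}
\]
Prices never decrease, so $Y_k$ cost at most $I$ just before step $t_k$. Let $Z_k(\tau)$ be the set of all houses whose price at that moment was less than $\tau$. We claim that
\begin{equation}\label{eq:rank}
r(Z_j(\tau))\le e_j-j\qquad\text{whenever }\tau\le q_j .
\end{equation}
Take any $l\le j$, and let $X$ be the set held just before $h_l$ was bought. At that time every house of $Z_j(\tau)$ was cheaper than $q_l$, so it lay in the span of $X$. The house $h_l$ did not. Moreover, $X$ contains those of $h_1,\dots,h_j$ that were bought before $h_l$. Hence, if we add $h_1,\dots,h_j$ to $Z_j(\tau)$ in the order of purchase, each one increases the rank. The resulting set is spanned by the $e_j$ houses held after step $t_j$. This proves \eqref{eq:rank}.

Now let $k,l\in[d]$, $j=\min\{k,l\}$ and $\tau\le q_l$. We have $\tau\le q_j$ and $Z_k(\tau)\subseteq Z_j(\tau)$. By \eqref{eq:rank}, at least
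\[B_{kl}:=W(e_k)-e_j+j\]
houses of $Y_k$ had price at least $\tau$ just before step $t_k$. Integrating over $\tau$ gives
\[
I\ge\sum_{l=1}^d B_{kl}\,(q_l-q_{l+1})\qquad(k\in[d]).
\]
On the other hand, $\sum_lq_l=\sum_l l\,(q_l-q_{l+1})$. It therefore suffices to find a row of $B$, or an average of two rows, whose $l$-th entry is at least $l$ for every $l$.

Let $\bar e=e_a$ be the largest of the numbers $e_k$. If $\bar e\le\nu$, then $B_{dl}=\nu-e_l+l\ge l$, and row $d$ works. So assume $\bar e>\nu$. Then
\[B_{al}\ge\min\{a,l\}-1+\max\{\nu,\lceil\bar e/2\rceil\},\]
and row $a$ works if $\max\{\nu,\lceil\bar e/2\rceil\}\ge d$. We may thus assume that $\nu<d$ and $\bar e\le2d-2$. Note that $B_{al}\ge\lceil\bar e/2\rceil$ for all $l$, and that $W(e)\ge e+\lceil e/2\rceil-1$ for all $e\ge d$.

Let $f=e_{a'}$ be the largest $e_k$ with $k>d/2$, where $a'>d/2$. Then $f\ge e_d=d$. For $l\ge a'$ we have $B_{a'l}\ge a'+\lceil d/2\rceil-1\ge d$. If $W(f)\ge\bar e$, then also $B_{a'l}\ge l$ for $l\le a'$, and row $a'$ works.

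In the remaining case $\bar e\ge W(f)+1\ge3f/2$, and we average rows $a$ and $d$. Since $B_{dl}=W(d)-e_l+l$, it is enough to show that
\[
\lceil\bar e/2\rceil-e_l+d+\lceil d/2\rceil-1\ge l .
\]
If $l\le d/2$, then $\lceil\bar e/2\rceil-e_l\ge-\lfloor\bar e/2\rfloor\ge1-d$, so the left side is at least $\lceil d/2\rceil$. If $l>d/2$, then
\[\lceil\bar e/2\rceil-e_l\ge\lceil3f/4\rceil-f=-\lfloor f/4\rfloor\ge1-\lceil d/2\rceil,\]
because $f\le2d-2$. In this case the left side is at least $d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:auction}]
The holder of a house $h$ paid $p(h)-1$ for it. A house that nobody holds has never been bought, so its price is 1. Let $\sigma_i=p(H_i)-\sum_{h\in X_i}(p(h)-1)$ be the unspent money of player $i$. Then $\sum_i\sigma_i=|H|$ at all times.

The value $\sigma_i$ can decrease only when $i$ buys a house. By Lemma~\ref{lem:budget}, the payment is then at most $\sigma_i$. Hence all $\sigma_i$ stay nonnegative, and no payment exceeds $|H|$. It follows that each house is bought at most $|H|$ times, so the auction stops after at most $|H|^2$ steps.

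At the end nobody has a witness, which gives the price condition. If $|X_i|<\nu_i$, then any independent subset of $H_i$ of size $\nu_i$ would be a witness.
\end{proof}

\subsection{The market of a graph}\label{sec:market}

\paragraph{Parts.}
A \emph{part} of player $i$ is a nonempty set $K\cap V_i$, where $K$ is a component. It is odd or even according to its size. Each component has an odd number of odd parts. We call it \emph{simple} if it has exactly one, and \emph{shared} if it has at least three.

Let $c_i$ be the number of parts of $i$ in simple components, and let $n_i$ be the number of odd parts of $i$ in shared components. Put
\[b_i=|V_i|-c_i-n_i\ge0,\qquad N_0=\{i: b_i=0\}.\]
For $i\in N_0$, every vertex of $i$ forms a part by itself.

\paragraph{Charging.}
We \emph{charge} each shared component to one of its odd parts. If the component contains a vertex of a player in $N_0$, we choose the part of such a player with the smallest index.

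For each remaining shared component, spread one unit evenly over its odd parts. Player $i$ receives at most $n_i/3$ in total. By the integrality of flows, we can therefore charge these components so that the number $\ell_i$ of charged parts of player $i$ satisfies
\begin{equation}\label{eq:charge}
\ell_i\le\lceil n_i/3\rceil,\quad\text{and so}\quad n_i-3\ell_i\ge-2\qquad(i\notin N_0).
\end{equation}

\paragraph{Claims and houses.}
The \emph{claims} of player $i$ are its parts in simple components and its charged parts. Let $\beta_i=b_i+n_i-\ell_i$, which is $|V_i|$ minus the number of claims of $i$.

The houses are the vertices of $A$, together with a new house $h_P$ for every even part $P$ of a simple component. A house belongs to the owner of the corresponding vertex or part. Each house of $i$ accounts for at least one unit of $b_i$, so
\begin{equation}\label{eq:base}
b_i\ge|H_i|.
\end{equation}

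A claim in a component $K$ can be \emph{served} by any vertex of $A$ adjacent to $K$, and by any house $h_P$ with $P\subseteq K$. A set of houses is independent for $i$ if its members can serve distinct claims of $i$. This is a transversal matroid. The next two lemmas translate between allocations and matchings.

\begin{lemma}\label{lem:realize}
Given an allocation, one can find in polynomial time a maximum matching $M$ with $u_i(M)\ge\beta_i+|X_i|$ for every $i$.
\end{lemma}

\begin{proof}
Assign the houses of each $X_i$ to distinct claims of $i$, and consider a component $K$. If some vertex of $A$ serves a claim in $K$, choose one such vertex. Match it to a neighbor in $K$, and match the rest of $K$ perfectly.

Otherwise some claim in $K$ is not served, because $K$ has one more claim than it has houses $h_P$. Leave one vertex of that claim exposed, and match the rest of $K$ perfectly.

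No vertex of $A$ is used twice, so we obtain a matching. Let $M$ be a maximum matching that covers all of its vertices. Then $M$ also covers $V\setminus D$. Thus the exposed vertices of each player lie in distinct unserved claims.
\end{proof}

\begin{lemma}\label{lem:deviate}
Let $S$ be a coalition and $M'$ a matching of $G[V_S]$. For $i\in S$, let $\ell_i'\le\ell_i$ be the number of charged parts of $i$ whose component contains a vertex of another member of $S$. There are pairwise disjoint sets $Y_i\subseteq\bigcup_{j\in S}H_j$, with $Y_i$ independent for $i$, such that
\[u_i(M')\le\beta_i+|Y_i|+\ell'_i\qquad(i\in S).\]
\end{lemma}

\begin{proof}
Call a claim \emph{met} if $M'$ covers all of its vertices. Then $u_i(M')$ is at most $\beta_i$ plus the number of met claims of $i$. It suffices to serve all met claims, except the charged parts counted by the $\ell'_i$, with distinct houses of $S$.

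Serve each met even claim $P$ by $h_P$. Each component $K$ has exactly one odd claim. Suppose that it is met and is not one of the exceptions. If $K$ contains an even claim $P$ of a member of $S$ that is not met, use $h_P$.

Otherwise $K\cap V_S$ has odd size and is completely covered by $M'$. Hence $M'$ contains an edge from $K$ to a vertex of $A\cap V_S$, and we use that vertex. Since $M'$ is a matching, different components receive different vertices of $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Apply Lemma~\ref{lem:auction} to the market above with $\nu_i=r_i(H_i)$, and let $M$ be the matching given by Lemma~\ref{lem:realize}. Then a) holds. Write $x_i=|X_i|$ and $U_i=\beta_i+x_i$, so that $u_i(M)\ge U_i$.

For b), apply Lemma~\ref{lem:deviate} with $S=\{i\}$. Here $\ell'_i=0$ and $Y_i\subseteq H_i$, so $u_i(M')\le\beta_i+\nu_i\le U_i$.

For c), suppose that $u_i(M')>\lceil\frac32u_i(M)\rceil$ for all $i\in S$, and take the sets $Y_i$ of Lemma~\ref{lem:deviate}.

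Assume first that $S\subseteq N_0$. By \eqref{eq:base}, the coalition owns no houses. Let $i$ be its member with the largest index. By the charging rule, a component charged to $i$ contains no vertex of another member of $S$. Thus $\ell'_i=0$ and $u_i(M')\le\beta_i\le u_i(M)$, a contradiction.

Hence $S\setminus N_0$ is nonempty. For each $i\in S\setminus N_0$ we have
\[\beta_i+|Y_i|+\ell_i\ge u_i(M')\ge U_i+\lceil U_i/2\rceil+1 .\]
Substituting $U_i=b_i+n_i-\ell_i+x_i$ and using \eqref{eq:charge}, we get
\begin{equation}\label{eq:need}
|Y_i|\ge x_i+1+\left\lceil\frac{b_i+x_i+n_i-3\ell_i}2\right\rceil\ge x_i+\left\lceil\frac{b_i+x_i}2\right\rceil .
\end{equation}
The last ceiling is at least $\lfloor x_i/2\rfloor+1$, because $b_i\ge1$. It is also at least $\nu_i$, because $b_i\ge\nu_i$ and $x_i\ge\nu_i$. So $|Y_i|\ge w_i(x_i)$, and Lemma~\ref{lem:auction} gives $p(Y_i)>p(H_i)$.

For $i\in S\cap N_0$ we have $p(Y_i)\ge0=p(H_i)$. Summing, we obtain $\sum_{i\in S}p(Y_i)>\sum_{i\in S}p(H_i)$. This is impossible, since the $Y_i$ are disjoint sets of houses owned by $S$. \qed

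\begin{cor}\label{cor:bip}
If $G$ is bipartite, then $M$ is in the $\frac32$-core. If in addition all players have size at most 3, then $M$ is in the weak core.
\end{cor}

\begin{proof}
In a bipartite graph all components are single vertices, so $n_i=\ell_i=0$. The bound $|Y_i|\ge x_i+\lceil(b_i+x_i)/2\rceil$ in \eqref{eq:need} then already follows from $u_i(M')\ge\frac32u_i(M)$. Hence no coalition achieves both $u_i(M')>u_i(M)$ and $u_i(M')\ge\frac32u_i(M)$ for all of its members. For a player of size at most 3, the first inequality implies the second.
\end{proof}

\section{Altruistic donors, longer cycles and scores}\label{sec:ext}

We first keep the exchanges pairwise and allow some vertices to be \emph{altruists}. These give no utility to their owners. The other vertices are \emph{patients}, and $u_i$ counts the covered patients of $i$. A maximum matching can now be arbitrarily unstable, since it may give all the altruists of one player to the patients of another.

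\begin{theorem}\label{thm:altruist}
With altruists, one can find in polynomial time a matching $M$ that covers as many patients as possible and has the following property. For every coalition $S$ and every matching $M'$ of $G[V_S]$, some $i\in S$ has $u_i(M')\le\frac32u_i(M)+1$.
\end{theorem}

\begin{proof}
We modify Section~\ref{sec:market} as follows. A component containing an altruist is neither simple nor shared, and it has no claims or houses. In the definitions of $b_i$ and $\beta_i$, we replace $|V_i|$ by the number of patients of $i$, so still $b_i\ge0$. We drop the special rule for $N_0$, so that \eqref{eq:charge} holds for all players. We set $\nu_i=0$.

In Lemma~\ref{lem:realize}, we expose an altruist in each component that has one. We then extend the set of covered patients to a basis of the matching matroid, adding patients first. The resulting maximum matching covers as many patients as possible, and it satisfies the bound of the lemma. Lemma~\ref{lem:deviate} is unchanged.

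If $u_i(M')\ge\lfloor\frac32u_i(M)\rfloor+2$, then
\[|Y_i|\ge x_i+2+\lfloor(b_i+x_i+n_i-3\ell_i)/2\rfloor\ge x_i+\lfloor x_i/2\rfloor+1=w_i(x_i).\]
So $p(Y_i)>p(H_i)$, and this cannot hold for all $i\in S$.
\end{proof}

Now suppose that we are given a list of \emph{exchanges}, such as cycles and chains, each using at most $L$ vertices. Exchange $e$ has a rational score $s_i(e)\ge0$ for player $i$, which is zero if $e$ uses no vertex of $V_i$. A \emph{packing} is a set of vertex-disjoint exchanges, and $u_i$ is its total score for $i$. Let $\bar s_i=\max_es_i(e)$.

A purely multiplicative guarantee is impossible here. For example, take three players of size one on a triangle, where the edge $\{i,i+1\}$ gives a very large score to $i$ and score 1 to $i+1$ (indices modulo 3).

\begin{theorem}\label{thm:general}
One can find in polynomial time a packing $M$ such that for every coalition $S$ and every packing $M'$ inside $V_S$, some $i\in S$ has $u_i(M')\le8L^2(u_i(M)+\bar s_i)$.
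\end{theorem}

\begin{proof}
Players with $\bar s_i=0$ always satisfy the inequality, so they never buy and we may assume that $S$ contains none of them. Start with $M=\emptyset$ and price $p(v)=1$ on every vertex. Let $\theta_i=\min\{p(e)/s_i(e):s_i(e)>0\}$, and let $v_i\le u_i(M)$ be the total score for $i$ of the exchanges in $M$ that $i$ bought.

While some player has $8L\theta_i(v_i+\bar s_i)\le p(V_i)$, that player buys an exchange $e$ attaining $\theta_i$ and pays $z=p(e)$. We remove the exchanges meeting $e$ from $M$, add $e$, and raise the price of each vertex of $e$ by $2z$.

The value $\theta_i$ never decreases. So the payments of $i$ for exchanges still in $M$ always sum to at most $p(V_i)/(8L)$. Let $Z$ be the total payment for the exchanges in $M$. Then $Z\le p(V)/(8L)$.

An exchange removed in a step shares with $e$ a vertex whose price is at least twice the payment for that exchange. These vertices are distinct, so the removed payments sum to at most $z/2$. Hence all payments ever made sum to at most $2Z$, and
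\[p(V)\le|V|+4LZ\le|V|+p(V)/2 .\]
Thus $p(V)\le2|V|$, and the process stops after at most $|V|/2$ steps.

At the end, $\theta_is_i(e)\le p(e)$ for all $i$ and $e$, and each exchange involves at most $L$ players. Therefore
\[\sum_{i\in S}\theta_iu_i(M')\le L\,p(V_S)<8L^2\sum_{i\in S}\theta_i(u_i(M)+\bar s_i).\qedhere\]
\end{proof}

\section{Hardness results}\label{sec:hard}

We return to the original game, without altruists or scores.

\subsection{Nonexistence in general graphs}

\begin{theorem}\label{thm:lower}
For every $1\le\alpha<6/5$ and every $\gamma\ge0$, there is an instance with three players in which every matching $M$ admits a coalition $S$ and a matching $M'$ of $G[V_S]$ with $u_i(M')>\alpha u_i(M)+\gamma$ for all $i\in S$.
\end{theorem}

\begin{proof}
Take $2t$ disjoint triangles, each containing one vertex of each player. Add a complete bipartite graph in which each player has $t$ vertices on one side and $3t$ on the other. Every matching covers at most $10t$ vertices. A single player can obtain $2t$. Two players can obtain $3t+z$ and $5t-z$ for any integer $0\le z\le2t$.

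Let $k_i$ be the least integer greater than $\alpha u_i(M)+\gamma$. For large $t$ we have $k_1+k_2+k_3<12t$. If the required coalition does not exist, then $k_i>2t$ for all $i$, and
\[(k_i-3t)^++(k_j-3t)^+>2t\qquad(i\ne j).\]
If all $k_i\ge3t$, adding these three inequalities gives $k_1+k_2+k_3>12t$. If $k_1<3t$, say, then $k_2,k_3>5t$, and again the sum exceeds $12t$. Both cases are contradictions.
\end{proof}

\subsection{PPAD-hardness in bipartite graphs}

We reduce from \textsc{Pure-Circuit}. An instance consists of nodes and gates, each node being the output of exactly one gate. The task is to give each node a value in $\{0,1,\bot\}$ so that the following hold.
\begin{itemize}
\item A \textsf{NOR} gate has two inputs and one output. The output is 1 if both inputs are 0, and it is 0 if some input is 1.
\item A \textsf{PURIFY} gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, then both outputs equal it.
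\end{itemize}
This problem is PPAD-complete \cite{DFHM24}. By copying values through trees of \textsf{PURIFY} gates, we may assume that each node is the input of at most one gate.

The \emph{PCP-for-PPAD conjecture} \cite{BPR}, in the equivalent form given in \cite{DFHM26}, states that for some constant $\delta>0$ it is PPAD-hard to satisfy a $1-\delta$ fraction of the gates, even if each node is the input of exactly one gate. A proof has been announced in the preprint \cite{OAI}. We use the conjecture only in part b) below.

\begin{theorem}\label{thm:ppad}
\begin{enumerate}[a)]
\item Finding a weak core matching in a bipartite graph is PPAD-hard.
\item Assume the PCP-for-PPAD conjecture. Then there is a constant $\ell$ such that the problem is PPAD-hard for players of size at most $\ell$. Consequently, finding a matching in the $(1+1/\ell)$-core of a bipartite instance is PPAD-hard.
\end{enumerate}
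\end{theorem}

The rest of the section proves this theorem. All constants hidden by $O(\cdot)$ are absolute.

\paragraph{From gates to equations.}
For a \textsf{NOR} gate with inputs $u,v$ and output $w$, put $a_{uw}=a_{vw}=3$. For a \textsf{PURIFY} gate with input $u$ and outputs $v,w$, add nodes $v',w'$, and put $a_{uv'}=a_{v'v}=a_{w'w}=3$ and $a_{uw'}=6$. All other weights are zero. Let $n$ be the resulting number of nodes. The positive weights form a digraph with in- and out-degrees at most 2. Also, $a_v:=\sum_ua_{uv}\le6$ and $s_v:=4+4\sum_wa_{vw}\le40$.

For a nonnegative vector $x$, consider the conditions
\begin{equation}\label{eq:net}
\Big|x_v-\Big(1-\sum_ua_{uv}x_u\Big)^+\Big|\le\frac1{12}.
\end{equation}
Read $x_v$ as 0 if $x_v\le1/12$, as 1 if $x_v\ge1/3$, and as $\bot$ otherwise. Suppose that \eqref{eq:net} holds at $v$. Then $v$ reads 1 when $\sum_ua_{uv}x_u\le1/2$, and it reads 0 when this sum is at least 1.

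It follows that a gate is satisfied whenever \eqref{eq:net} holds at its outputs and added nodes. For the first requirement of \textsf{PURIFY}, note that $v$ reads 0 if $x_u\le1/6$, and $w$ reads 1 if $x_u\ge1/6$.

\paragraph{The instance.}
Let $Q$ be a large integer and put $R=nQ$. We call the vertices on one side of the graph \emph{houses}. Each house is a copy of a \emph{good}. There is one good $0$, and there are two goods $c_v,e_v$ for every node $v$. For every node $v$ we create $R$ players of each of three types.
\begin{itemize}
\item An \emph{inverter} owns $(2+4a_v)Q$ houses of good $0$. It has $Q^3$ vertices adjacent to all houses of $e_v$. For each node $u$, it also has $4a_{uv}Q$ vertices adjacent to all houses of $c_u$.
\item A \emph{converter} owns $Q$ houses of $e_v$. It has $Q^3$ vertices adjacent to all houses of $c_v$ and of $0$.
\item A \emph{seller} owns $s_vQ$ houses of $c_v$. It has $Q^3$ vertices adjacent to all houses of $0$.
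\end{itemize}
The set $H$ of houses has size $O(nRQ)$. Finally, we add $2|H|$ \emph{dummies}. These are players of size one, each adjacent to all houses. The graph is bipartite, and every player has size at most $Q^3+50Q$. From now on, ``player'' excludes the dummies.

The intended behavior is as follows. Good $0$ has price 2, and $c_v$ has price $2-x_v$. An inverter buys all the cheap goods $c_u$ that it can use, and spends the rest of its income on $e_v$. This makes the price of $e_v$ equal to $4(1+\sum_ua_{uv}x_u)$. The converters pass this money on to $c_v$, until its price reaches 2.

\paragraph{Prices from the core.}
Let $M$ be a weak core matching. Let the vector $\omega_i$ count the houses of player $i$ by good. Let $z_i$ count, by good, the houses matched to the other vertices of $i$. We write $|z|$ for the sum of the entries of $z$, so $u_i(M)\le|\omega_i|+|z_i|$. A house is \emph{unsold} if it is exposed or matched to a dummy.

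A player is \emph{full} if $|z_i|\ge Q^3$. A node is \emph{spoiled} if more than $R/Q$ of its players are full. There are $O(nR/Q^2)$ full players, and hence $O(n/Q)$ spoiled nodes. A player is \emph{regular} if it is not full and neither owns nor is adjacent to a good of a spoiled node.

A \emph{bundle} for $i$ is a nonnegative integer vector supported on the goods adjacent to $i$, with at most $4a_{uv}Q$ houses of each $c_u$ if $i$ is an inverter of $v$. Player $i$ can match any bundle of size at most $Q^3$ to its non-house vertices. Given prices $p$ on the goods, let $C_i(t)$ be the least price of a bundle of size $t$.

\begin{claim}\label{cl:prices}
One can compute in polynomial time prices $p\ge0$, $p\ne0$, that vanish on the goods of spoiled nodes and satisfy
\[\sum_{i\text{ regular}}\big(p\cdot\omega_i-C_i(|z_i|+1)\big)^+=O(R\|p\|_1).\]
\end{claim}

\begin{proof}
We work in the space of the remaining goods, whose dimension is at most $2n+1$. For regular $i$, let $\Phi_i$ consist of the zero vector and the vectors $\omega_i-y$, where $y$ is a bundle of size $|z_i|+1$. Put $K=40Q(2n+1)+1=O(R)$.

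Suppose that $\sum_i\operatorname{conv}\Phi_i$ contains a point with all coordinates at least $K$. By the Shapley--Folkman lemma \cite{Starr}, this point is a sum of points of the sets $\operatorname{conv}\Phi_i$, all but at most $2n+1$ of which lie in $\Phi_i$ itself. No coordinate of a summand exceeds $40Q$. So after dropping the exceptional summands, all coordinates are still positive.

We obtain a nonempty coalition that owns enough houses to give each member a bundle of size $|z_i|+1$. At least $|H|$ dummies are exposed in $M$. Match the coalition's leftover houses to such dummies, and add those dummies to the coalition. Every member is now strictly better off, a contradiction.

By separation, there is $p\ge0$ with $\|p\|_1=1$ and $\sum_i\max_{\phi\in\Phi_i}p\cdot\phi\le K$. This is the required inequality. Each player is adjacent to at most three goods, so the sets $\Phi_i$ have polynomial size, and $p$ can be found by linear programming.
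\end{proof}

\paragraph{The total error.}
Define the \emph{error} of player $i$ by
\[
\varepsilon_i=\begin{cases}\big(p\cdot z_i-C_i(|z_i|)\big)+\big|C_i(|z_i|)-p\cdot\omega_i\big|&\text{if $i$ is regular,}\\ p\cdot z_i+p\cdot\omega_i&\text{otherwise.}\end{cases}
\]
In both cases the two terms are nonnegative, and $|p\cdot z_i-p\cdot\omega_i|\le\varepsilon_i$. Define $\zeta_v$ so that $RQ\zeta_v$ is the total error of the players of $v$ plus the total price of the unsold houses of $c_v$ and $e_v$.

\begin{claim}\label{cl:error}
If $Q$ exceeds an absolute constant, then $p(0)>0$. After scaling $p$ so that $p(0)=2$, we have $\sum_v\zeta_v=O(n/Q)$.
\end{claim}

\begin{proof}
Let $P=np(0)+\sum_v(p(c_v)+p(e_v))\ge\|p\|_1$. Put $\delta_i=(p\cdot\omega_i-C_i(|z_i|))^+$ for regular players, and $\delta_i=p\cdot\omega_i$ for the others. Then $p\cdot z_i-p\cdot\omega_i=\varepsilon_i-2\delta_i$. Summing over all players gives
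\[\sum_i\varepsilon_i+(\text{total price of the unsold houses})=2\sum_i\delta_i .\]

For a regular player, $C_i(|z_i|+1)-C_i(|z_i|)$ is at most $p(e_v)$ if it is an inverter of $v$, and at most $p(0)$ otherwise. By Claim~\ref{cl:prices}, the regular players therefore contribute $O(RP)$ to $\sum_i\delta_i$.

There are $O(nR/Q)$ irregular inverters, each with income $O(Qp(0))$. An unspoiled node $v$ has at most $R/Q$ irregular converters and sellers, each with income $O(Q(p(c_v)+p(e_v)))$. The converters and sellers of spoiled nodes have no income. Thus $\sum_i\delta_i=O(RP)$, and $\sum_v\zeta_v=O(P/Q)$.

Sellers receive only good $0$. Comparing their total income and spending gives
\[\sum_vs_vp(c_v)=O(np(0))+O(P/Q).\]
Converters receive only good $0$ and the goods $c_v$, so the same bound follows for $\sum_vp(e_v)$. Hence $P=O(np(0))+O(P/Q)$. For large $Q$ this gives $0<P=O(np(0))$, and the claim follows.
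\end{proof}

\paragraph{Recovering the equations.}
Write $\pi_v=p(c_v)$ and $\eta_v=p(e_v)$, and set $x_v=(2-\pi_v)^+$. Fix a small constant $0<\zeta\le1/100$. Call a node $v$ \emph{clean} if every node $u$ within undirected distance 2 of $v$ is unspoiled and has $\zeta_u\le\zeta$.

\begin{claim}\label{cl:local}
If $v$ is clean, then $x_v=(1-\sum_ua_{uv}x_u)^++O(\sqrt\zeta)$.
\end{claim}

\begin{proof}
\emph{Step 1: converters.} Let $u$ be any node within distance 2 of $v$. Suppose that its converters together receive $RQy_u$ houses of $c_u$ and $RQy'_u$ houses of $0$. Inverters can take at most $RQ(s_u-4)$ houses of $c_u$, so at least $RQ(4-y_u)$ are unsold. The error of a converter is at least what it would save by buying only the cheaper of its two goods. Hence
\begin{equation}\label{eq:conv}
(4-y_u)^+\pi_u\le\zeta,\qquad y_u(\pi_u-2)^++y'_u(2-\pi_u)^+\le\zeta .
\end{equation}
Adding these gives $4(\pi_u-2)^+\le2\zeta$, so $\pi_u\le2+\zeta/2$.

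\smallskip
\emph{Step 2: inverters.} Let $w$ be $v$ or an out-neighbor of $v$. Step 1 applies to all in-neighbors $u$ of $w$. An inverter $i$ of $w$ has income $(4+8a_w)Q$, and it spends at most $(8a_w+12\zeta)Q$ on the goods $c_u$. Therefore
\begin{equation}\label{eq:inv}
\eta_wz_i(e_w)\ge(4-12\zeta)Q-\varepsilon_i .
\end{equation}
There are $RQ$ houses of $e_w$, so summing over $i$ gives $\eta_w\ge4-13\zeta$. In particular, $\eta_w\ge\pi_u+1$ for every in-neighbor $u$. Each house of $e_w$ is either unsold or received by one of these inverters, so $\eta_w\le4+8a_w+\zeta\le53$.

Let $g_i=\sum_u(4a_{uw}Q-z_i(c_u))\le24Q$ be the number of cheap houses that $i$ misses. We show that $g_i\le480\varepsilon_i$. This is clear if $\varepsilon_i>Q$. If $\varepsilon_i\le Q$, then $i$ is regular, since its income is at least $4Q$. By \eqref{eq:inv}, we have $z_i(e_w)\ge Q/20$. Replacing a house of $e_w$ by a missed house saves at least 1, so $\varepsilon_i\ge\min\{g_i,Q/20\}\ge g_i/480$.

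Thus the inverters of $w$ miss $O(\zeta RQ)$ houses in total. Their budgets and the bound on the unsold houses of $e_w$ now give
\begin{equation}\label{eq:eta}
\eta_w=4+8a_w-4\sum_ua_{uw}\pi_u+O(\zeta)=4\Big(1+\sum_ua_{uw}x_u\Big)+O(\zeta).
\end{equation}

\smallskip
\emph{Step 3: the price of $c_v$.} By Step 2, the inverters of the out-neighbors of $v$ take at least $RQ(s_v-4-O(\zeta))$ houses of $c_v$. So $y_v\le4+O(\zeta)$. Together with \eqref{eq:conv}, this gives $y_v\pi_v=4\pi_v+O(\zeta)$. The budgets of the converters then yield
\[4\pi_v+2y'_v=\eta_v+O(\zeta).\]
By \eqref{eq:conv}, either $y'_v\le\sqrt\zeta$ or $\pi_v\ge2-\sqrt\zeta$. Since $y'_v\ge0$ and $\pi_v\le2+\zeta/2$, both cases give $\pi_v=\min\{2,\eta_v/4\}+O(\sqrt\zeta)$. Substituting \eqref{eq:eta} with $w=v$ proves the claim.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:ppad}.}
Choose the constant $\zeta$ so that the error in Claim~\ref{cl:local} is at most $1/12$. The degrees are bounded and $O(n/Q)$ nodes are spoiled. By Claim~\ref{cl:error}, only $O(n/Q)$ nodes are not clean. So from any weak core matching we can compute an assignment that violates $O(n/Q)$ of the at least $n/4$ gates.

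For a), let $Q$ be a sufficiently large constant multiple of $n$. The instance has polynomial size, and no gate is violated.

For b), let $Q$ be a constant large enough that at most a $\delta$ fraction of the gates is violated, and put $\ell=Q^3+50Q$. If a player of size at most $\ell$ improves at all, its new utility exceeds $1+1/\ell$ times the old one. Hence the $(1+1/\ell)$-core of the instance equals its weak core. \qed

\section{Conclusions}

For any number of countries of any size, a pairwise exchange program can efficiently select a matching that maximizes the number of transplants, is individually rational, and is stable up to the factor $3/2$ and rounding. Exact stability cannot be selected efficiently in the worst case unless PPAD is easy, even in bipartite graphs, where it is always attainable.

The best factor in general graphs remains open between $6/5$ and $3/2$. Any improvement on $3/2$ must treat identical countries very differently. Indeed, if three players have one vertex each in $t$ disjoint triangles, then equal treatment gives each about $2t/3$, while any two can obtain $t$ each. It would also be interesting to find the smallest player size for which the bipartite problem is hard; by Corollary~\ref{cor:bip}, size 3 is still easy. Finally, we do not know whether the factor in Theorem~\ref{thm:general} can be made linear in $L$.

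\begin{thebibliography}{99}\small
\bibitem{And} R.~M. Anderson. An elementary core equivalence theorem. \emph{Econometrica} 46, 1978.
\bibitem{AR} I. Ashlagi and A.~E. Roth. Free riding and participation in large scale, multi-hospital kidney exchange. \emph{Theoretical Economics} 9, 2014.
\bibitem{BPR} Y. Babichenko, C. Papadimitriou and A. Rubinstein. Can almost everybody be almost happy? \emph{ITCS}, 2016.
\bibitem{CDDT} X. Chen, D. Dai, Y. Du and S.-H. Teng. Settling the complexity of Arrow--Debreu equilibria in markets with additively separable utilities. \emph{FOCS}, 2009.
\bibitem{CPY} X. Chen, D. Paparas and M. Yannakakis. The complexity of non-monotone markets. \emph{Journal of the ACM} 64, 2017.
\bibitem{CKM} G. Cs\'aji, T. Kir\'aly and Z. M\'esz\'aros-Karkus. The NTU partitioned matching game for international kidney exchange programs. arXiv:2409.01452.
\bibitem{CN} G. Cs\'aji and T. Nguyen. Core-stable kidney exchange via altruistic donors. arXiv:2602.10725.
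\bibitem{DFHM24} A. Deligkas, J. Fearnley, A. Hollender and T. Melissourgos. Pure-Circuit: tight inapproximability for PPAD. \emph{Journal of the ACM} 71, 2024.
\bibitem{DFHM26} A. Deligkas, J. Fearnley, A. Hollender and T. Melissourgos. Fisher markets with approximately optimal bundles and the need for a PCP theorem for PPAD. arXiv:2604.27276.
\bibitem{DGS} G. Demange, D. Gale and M. Sotomayor. Multi-item auctions. \emph{Journal of Political Economy} 94, 1986.
\bibitem{EGL} F. Echenique, S. Goel and S. Lee. Stable allocations in discrete exchange economies. arXiv:2202.04706.
\bibitem{FKMSZ} J. Feigenbaum, S. Kannan, A. McGregor, S. Suri and J. Zhang. On graph problems in a semi-streaming model. \emph{Theoretical Computer Science} 348, 2005.
\bibitem{GK} R. Garg and S. Kapoor. Auction algorithms for market equilibrium. \emph{Mathematics of Operations Research} 31, 2006.
\bibitem{KBPP} W. Kern, P. Bir\'o, D. P\'alv\"olgyi and D. Paulusma. Generalized matching games for international kidney exchange. \emph{AAMAS}, 2019.
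\bibitem{LP} L. Lov\'asz and M.~D. Plummer. \emph{Matching Theory}. North-Holland, 1986.
\bibitem{OAI} OpenAI. The PCP-for-PPAD conjecture: a quasilinear reduction. Preprint, github.com/openai/math, 2026.
\bibitem{PV} S. Pyne and P. Verma. Approximating the core: algorithms, hardness, and applications to pluralistic alignment. arXiv:2612.10875.
\bibitem{RSU} A.~E. Roth, T. S\"onmez and M.~U. \"Unver. Pairwise kidney exchange. \emph{Journal of Economic Theory} 125, 2005.
\bibitem{SKSC} J. Song, P. Kulkarni, P. Shahkar and B.~R. Chaudhury. On the existence and complexity of core-stable data exchanges. arXiv:2509.16450.
\bibitem{Starr} R.~M. Starr. Quasi-equilibria in markets with non-convex preferences. \emph{Econometrica} 37, 1969.
\bibitem{Vaz} V.~V. Vazirani. The general graph matching game: approximate core. \emph{Games and Economic Behavior} 132, 2022.
\end{thebibliography}

\end{document}
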